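\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{Bounded gaps between almost primes in very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alweiss and Luo found bounded gaps between primes in every interval $[x-x^{0.525},x]$ with $x$ large. We prove Maynard--Tao theorems in much shorter intervals for integers with an exact number of prime factors. For every $m$ there is a $C$ such that almost all intervals $[x-(\log x)^C,x]$ contain $m+1$ products of exactly two primes within distance $O(me^{8m})$. For $m=1$ the distance is at most $474266$. Products of exactly three primes form bounded clusters in all intervals of length $x^{1/2+\epsilon}$. The main step is a Bombieri--Vinogradov theorem with moduli up to $x^{1/4-\epsilon}$ that holds on arbitrary smoothed unions of intervals of polylogarithmic length. The proofs use the recently obtained zero-free half-plane for Dirichlet $L$-functions.
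\end{abstract}

\section{Introduction}

The Prime Number Theorem suggests that
\begin{equation}\label{eqn:pnt}
\pi(x)-\pi(x-h)\sim \frac{h}{\log x}
\end{equation}
even when $h$ is much smaller than $x$. Guth and Maynard \cite{gm} proved \eqref{eqn:pnt} for $h\ge x^{17/30+\epsilon}$. Baker, Harman, and Pintz \cite{bhp} gave a lower bound of the right order for $h\geq x^{0.525}$, and Li \cite{li} has lowered this exponent to $0.52$. The Riemann Hypothesis would give every exponent above $\frac12$.

Shorter intervals can be treated if a set of $x$ of density zero is discarded. On the Riemann Hypothesis, Selberg \cite{selberg} proved \eqref{eqn:pnt} for almost all $x$ with $h=(\log x)^{2+\epsilon}$, while the unconditional results of Jia \cite{jia} and Li \cite{li2} find primes for $h=x^{1/20+\epsilon}$ and $h=x^{1/22+\epsilon}$. Call a product of exactly $r$ distinct primes an \emph{$E_r$ number}. The parity problem obstructs the detection of these numbers, just as it does for primes. Nevertheless, Ter\"av\"ainen \cite{ter} found $E_2$ numbers in almost all intervals of length $(\log x)^{3.51}$, building on work of Matom\"aki and Radziwi\l\l\ \cite{mr}. Matom\"aki and Ter\"av\"ainen \cite{mt} reduced the exponent to $2.1$, and found $E_3$ numbers in all intervals of length $\sqrt x(\log x)^{1.55}$.

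We are concerned with bounded gaps inside such intervals. Following Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{gpy}, Zhang \cite{zhang} proved that $\liminf(p_{n+1}-p_n)$ is finite. Maynard \cite{maynard} and Tao proved the same for $\liminf (p_{n+m}-p_n)$; see \cite{polymath,stadlmann} for numerical refinements. For $E_2$ numbers, Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m \cite{ggpy} had earlier obtained infinitely many gaps of size at most $6$. Maynard \cite{dense} localized his theorem to intervals of length $x^{7/12+\epsilon}$, and Alweiss and Luo \cite{al} reached $x^{0.525}$.

These localizations rest on Bombieri--Vinogradov theorems for a single interval. Koukoulopoulos \cite{kouk} proved related estimates for almost all intervals. In results of this kind the moduli must be smaller than the length of the interval. The Maynard--Tao sieve, on the other hand, needs moduli as large as a fixed power of $x$ in order to produce bounded gaps. That approach therefore cannot reach intervals of length $x^{o(1)}$, even on the Generalized Riemann Hypothesis. In this paper we get around the obstruction for $E_2$ numbers.

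A set $\HH=\{h_1,\dots,h_k\}$ of distinct integers is \emph{admissible} if it misses a residue class modulo every prime. Put
\[
S_{r,m}(\HH)=\{n:\ \text{at least $m+1$ of } n+h_1,\dots,n+h_k\text{ are $E_r$ numbers}\}.
\]
Let $M_k$ be Maynard's variational constant, whose definition is recalled in Section~\ref{sec:defs}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\geq1$, let $\HH$ be an admissible set of size $k$ with $M_k>8m$, and let $A>0$. There are $c,C>0$ such that, whenever $X$ is large and $(\log X)^C\le h\le X/4$,
\[
|S_{2,m}(\HH)\cap[x-h,x]|\ \geq\ \frac{c\,h}{(\log X\log\log X)^k}
\]
for all $x\in[X,2X]$ outside a set of measure at most $X(\log X)^{-A}$.
\end{theorem}

It is shown in \cite{polymath} that $M_k\ge\log k-O(1)$, that $M_{41588}>8$, and that some admissible set of size $41588$ has diameter at most $474266$. There are also admissible sets of size $k$ and diameter $O(k\log k)$. This gives the following consequence.

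\begin{corollary}\label{cor:main}
For each $m\geq 1$ there is a $C_m$ such that, for almost all $x$, the interval $[x-(\log x)^{C_m},x]$ contains $m+1$ distinct $E_2$ numbers within distance $O(me^{8m})$ of one another. When $m=1$, the distance is at most $474266$.
\end{corollary}

Apart from the value of $C_m$, this length is best possible, since the average gap between $E_2$ numbers is already $(\log x)^{1-o(1)}$. With three prime factors we can treat every interval, in the range that the Generalized Riemann Hypothesis gives for primes.

\begin{theorem}\label{thm:all}
Let $\frac12<\delta\le1$ and $m\geq1$, and let $\HH$ be an admissible set of size $k$ with $M_k>5000m(\delta-\frac12)^{-2}$. For all large $x$ and $x^\delta\le h\le x$,
\[
|S_{3,m}(\HH)\cap[x-h,x]|\gg_{\HH,\delta}\frac{h}{(\log x\log\log x)^k}.
\]
\end{theorem}

We do not obtain either theorem for the primes themselves. The numbers we find have one prime factor of polylogarithmic size, and the method depends on that factor. It also depends on the zero-free half-plane established in the preprint \cite{qrh}, which enters only through Lemma~\ref{lem:short}.

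To prove Theorem~\ref{thm:main}, we run the sieve once on the union of all the exceptional intervals. Nothing is known about this union except that it is made of intervals, so we need a Bombieri--Vinogradov theorem that is valid on every such set. This is Theorem~\ref{thm:bv}. The small prime factor is used twice in its proof. For small denominators it supplies a pointwise bound for a Dirichlet polynomial, as in \cite{mr,ter}. For large denominators it allows us to remove the large prime by the Cauchy--Schwarz inequality, as in the orthogonality criterion of Daboussi and K\'atai \cite{katai}; see \cite{gs} for a related treatment of multiplicative functions in progressions. What remains is a sum over congruence classes in almost all short intervals, of the kind studied by Friedlander \cite{fr}.

Section~\ref{sec:defs} fixes notation and states the distribution theorems. Section~\ref{sec:sums} evaluates the weighted sums, and Section~\ref{sec:density} deduces Theorems~\ref{thm:main} and~\ref{thm:all}. The distribution theorems are proved in Section~\ref{sec:bv}.

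\section{Notation and Background}\label{sec:defs}

Throughout, $X$ is large, $\LL=\log X$, and $p$ denotes a prime. We write $\tau,\phi,\mu$ for the divisor, Euler, and M\"obius functions, and $e(u)=e^{2\pi iu}$. Let $\vartheta(n)=\log n$ if $n$ is prime, and $\vartheta(n)=0$ otherwise. For a character $\chi$, let $\delta_\chi$ be $1$ if $\chi$ is principal and $0$ if not. For a constant $B\geq1$, to be chosen later, put
\[
y=\LL^B,\qquad \PP=\{p:\ y<p\le2y\},\qquad \sigma=\int_y^{2y}\frac{du}{u\log u}.
\]
Then $\sum_{p\in\PP}1/p\sim\sigma\asymp1/\log\LL$. Implied constants may depend on all fixed parameters, with one exception: \emph{the exponent in $\LL^{O(1)}$ never depends on $B$.}

For a real square-integrable function $G$ supported on the simplex $\{t\in[0,1]^k:\sum t_j\le1\}$, set
\[
I(G)=\int G(t)^2\,dt,\qquad J_i(G)=\int\Big(\int G(t)\,dt_i\Big)^2\prod_{j\ne i}dt_j .
\]
The constant $M_k$ is the supremum of $\sum_iJ_i(G)/I(G)$. These functionals are continuous on $L^2$, so the supremum may be taken over smooth $G$ supported in the interior of the simplex.

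We use three classical inequalities; see \cite[Chapters 7 and 9]{ik} and \cite{gallagher}. The dual large sieve states that, for an interval $\mathcal I$ of length $N$,
\begin{equation}\label{eqn:ls}
\sum_{n\in\mathcal I}\Big|\sum_{r\le Q}\ \sideset{}{^*}\sum_{b\bmod r}v(b/r)e(bn/r)\Big|^2\ll(N+Q^2)\sum_{r\le Q}\ \sideset{}{^*}\sum_{b\bmod r}|v(b/r)|^2 .
\end{equation}
Gallagher's hybrid large sieve states that, for $Q,T\geq1$,
\begin{equation}\label{eqn:hybrid}
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi\bmod r}\int_{-T}^T\Big|\sum_{n\le N}a_n\chi(n)n^{-it}\Big|^2dt\ll(N+Q^2T)\sum_{n\le N}|a_n|^2 .
\end{equation}
The asterisks restrict to reduced residues and to primitive characters respectively. The third inequality is the mean value theorem, which is the case $Q=1$ of \eqref{eqn:hybrid}.

Our remaining input is the quasi-Riemann hypothesis.

\begin{theorem}[OpenAI, \cite{qrh}]\label{thm:qrh}
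No Dirichlet $L$-function has a zero in the half-plane $\operatorname{Re}s>7/8$.
\end{theorem}

\begin{lemma}\label{lem:short}
For every character $\chi$ modulo $q$ and every real $t$,
\[
P(t,\chi):=\sum_{p\in\PP}\chi(p)p^{-it}=\delta_\chi\int_y^{2y}\frac{u^{-it}}{\log u}\,du+O\big(y^{8/9}\log(q(|t|+2))\big).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:qrh} and the partial fraction expansion of $L'/L$ give
\[
\frac{L'}{L}(s,\chi)+\frac{\delta_\chi}{s-1}\ll\log(q(|\operatorname{Im}s|+2))\qquad(0.88\le\operatorname{Re}s\le2).
\]
Apply Perron's formula to $-(L'/L)(s+it,\chi)$, truncated at a height in $[y,y+4]$ that differs from $|t|$ by at least $1$, and move the contour to $\operatorname{Re}s=0.88$. For $y\le u\le2y$ this gives
\[
\sum_{n\le u}\Lambda(n)\chi(n)n^{-it}=\delta_\chi\frac{u^{1-it}}{1-it}+O\big(y^{0.88}(\log y)^2\log(q(|t|+2))\big).
\]
If the pole lies outside the contour, the displayed main term is $O(1)$, so the formula still holds. Now discard the prime powers and sum by parts.
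\end{proof}

Let $\GG$ be the class of functions $g:\R\to[-1,1]$, supported in $[X/2,3X]$, that satisfy
\[
|g(u)-g(v)|\le|u-v|/y^2 .
\]
It contains the smoothed indicator function of any union of intervals of length $y^3$ in $[X,2X]$. We weight the $E_2$ numbers by
\[
f_2(n)=\sum_{\substack{n=pb\\ p\in\PP}}\vartheta(b).
\]

\begin{theorem}\label{thm:bv}
Let $0<\epsilon<1/4$. Uniformly for $g\in\GG$,
\[
\sum_{q\le X^{1/4-\epsilon}}\max_{(a,q)=1}\Big|\sum_{n\equiv a\bmod q}f_2(n)g(n)-\frac{\sigma}{\phi(q)}\int g\Big|\ll X\LL^{O(1)}y^{-1/100}.
\]
\end{theorem}

For a single interval we use a more conventional estimate. Fix a smooth function $\psi:\R\to[0,1]$, not identically zero, supported in $[-\frac12,-\frac14]$. Given $0<\eta\le1/100$, put
\[
f_3(n)=\frac1\LL\sum_{\substack{n=p\ell b,\ p\in\PP\\ X^{1/2-2\eta}<\ell\le X^{1/2-\eta}}}\vartheta(\ell)\vartheta(b),\qquad
g_\eta(u)=\psi\big(X^{1/2-4\eta}\log(u/X)\big).
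\]
The function $g_\eta$ is supported in $[X-X^{1/2+4\eta},X]$, it belongs to $\GG$, and $\int g_\eta\asymp X^{1/2+4\eta}$.

\begin{theorem}\label{thm:bv3}
We have
\[
\sum_{q\le X^{\eta}}\max_{(a,q)=1}\Big|\sum_{n\equiv a\bmod q}f_3(n)g_\eta(n)-\frac{\eta\sigma}{\phi(q)}\int g_\eta\Big|\ll X^{1/2+4\eta}\LL^{O(1)}y^{-1/9}.
\]
\end{theorem}

We also need a version of Friedlander's principle that sieve weights have their expected mean in almost all very short intervals. For a periodic function $V$ on the integers, $\mean V$ denotes its mean over a period.

\begin{lemma}\label{lem:classes}
Fix $C\ge0$. Let $1\le L\le M\le3X$ with $L$ an integer, and let
\[
V(n)=\sum_j\gamma_j1_{n\equiv\alpha_j\bmod s_j},\qquad s_j\le\sqrt M,\qquad\sum_{j:\,s_j=s}|\gamma_j|\le K\tau(s)^C\quad\text{for all }s.
\]
Suppose that $\Phi$ is supported in $[1,M]$, that $|\Phi|\le1$, and that $|\Phi(u)-\Phi(v)|\le|u-v|/L^2$. Then
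\[
\sum_n\Phi(n)V(n)=\mean V\sum_n\Phi(n)+O\big(KM\LL^{O(1)}L^{-1/2}\big).
\]
\end{lemma}

These three statements are proved in Section~\ref{sec:bv}.

\section{Evaluating the Weighted Sums}\label{sec:sums}

We treat the two theorems together, using the following parameters. Here $\epsilon>0$ is small.
\begin{center}
\begin{tabular}{c|cccccc}
 & $r$ & $f$ & $g$ & $Y$ & $\theta$ & $\gamma$\\ \hline
Case I & $2$ & $f_2$ & any nonnegative $g\in\GG$ & $X$ & $\frac14-\epsilon$ & $1$\\
Case II & $3$ & $f_3$ & $g_\eta$ & $X^{1/2+4\eta}$ & $\eta$ & $\eta$
\end{tabular}
\end{center}
Write $\Gamma=\int g$, and assume that $\Gamma\gg Y\LL^{-A}$ for a fixed $A$. In Case II this is automatic. In both cases $g$ is supported in an interval of length $O(Y)$. For $X/3\le n\le4X$ we have $0\le f(n)\le\LL$. If also $f(n)\neq0$, then $n$ is an $E_r$ number with one prime factor in $\PP$ and all others greater than $X^{1/4}$.

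Let $D_0$ be a large constant exceeding $k$ and all $|h_i-h_j|$, and let $W=\prod_{p\le D_0}p$. By admissibility there is a $v_0$ with $(v_0+h_j,W)=1$ for every $j$. Let $G$ be smooth and supported in the interior of the simplex. Choose a real, smooth, compactly supported $F$ on $\R^k$ such that
\[
F(t)=\int_{t_1}^\infty\!\!\cdots\int_{t_k}^\infty G(u)\,du\qquad(t\in[0,\infty)^k).
\]
Put $R=X^{\theta/2-\epsilon}$, where $\epsilon<\theta/4$. We call a prime a \emph{sifting prime} if it exceeds $D_0$ and does not lie in $\PP$. If every $d_j$ is composed of sifting primes, set
\[
\lambda_{\vec d}=\mu(d_1)\cdots\mu(d_k)\,F\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_k}{\log R}\Big),
\]
and otherwise set $\lambda_{\vec d}=0$. These coefficients are bounded, and they vanish unless $\prod d_j\le R$. Let $\omega_\PP(n)$ count the primes of $\PP$ that divide $n$. Our weights are
\[
w(n)=1_{n\equiv v_0\bmod W}\ \nu(n)^2\prod_{j=1}^k\omega_\PP(n+h_j),\qquad\nu(n)=\sum_{d_j\mid n+h_j\ \forall j}\lambda_{\vec d}.
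\]
They force each $n+h_j$ to have a factor in $\PP$, and they apply the Maynard--Tao sieve to the remaining primes.

Write $\beta=(\phi(W)/W)\log R$. The next lemma is the Fourier computation of \cite{polymath}, together with a fourth moment bound of the type studied in \cite{gkm}. A dash on a sum means that the numbers $[d_j,e_j]$ are pairwise coprime, and $\varrho$ denotes any quantity that is $O_{F}(1/D_0)+o(1)$.

\begin{lemma}\label{lem:euler}
We have
\[
\mean{\nu^2}=\frac{I(G)+\varrho}{\beta^{k}},\qquad
\sideset{}{'}\sum_{\substack{\vec d,\vec e\\ d_i=e_i=1}}\frac{\lambda_{\vec d}\lambda_{\vec e}}{\prod_j\phi([d_j,e_j])}=\frac{J_i(G)+\varrho}{\beta^{k-1}},\qquad
\mean{\nu^4}\ll\LL^{-k}.
\]
\end{lemma}

\begin{proof}
Write $e^{t_1+\dots+t_k}F(t)=\int\widehat F(\xi)e^{-i\xi\cdot t}\,d\xi$, with $\widehat F$ rapidly decreasing. A sifting prime divides at most one of the $n+h_j$. Hence, for $l=2$ or $4$,
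\[
\mean{\nu^l}=\int\prod_{a=1}^l\widehat F(\xi^{(a)})\prod_{p\text{ sifting}}E_p\ d\xi^{(1)}\cdots d\xi^{(l)},\qquad
E_p=1-\frac kp+\frac1p\sum_{j=1}^k\prod_{a=1}^l\big(1-p^{-s_j^{(a)}}\big),
\]
where $s_j^{(a)}=(1+i\xi_j^{(a)})/\log R$. Let $\Xi=2+\max|\xi^{(a)}_j|$. For $p\le R$ we have
\[
|E_p|\le1-\frac kp+\frac{16k}p\min\Big(1,\frac{\Xi\log p}{\log R}\Big),
\]
and for $p>R$ we have $|E_p-1|\le15kp^{-1-1/\log R}$. By Mertens' estimates, $\prod E_p\ll\Xi^{O(k)}\LL^{-k}$. This proves the third assertion. It also shows that, when $l=2$, the region $\Xi>\sqrt\LL$ contributes $o(\LL^{-k})$.

Suppose that $l=2$ and $\Xi\le\sqrt\LL$, and write $s_j,s_j'$ for the two sets of variables. Then
\[
E_p=\big(1+O_k(p^{-2})\big)\prod_j\frac{(1-p^{-1-s_j})(1-p^{-1-s_j'})}{1-p^{-1-s_j-s_j'}}.
\]
Restoring the primes of $\PP$ changes the product by a factor $1+O(\sigma)$. Restoring those that divide $W$ changes it by $(1+o(1))(\phi(W)/W)^k$. Since $\zeta(1+s)\sim1/s$ as $s\to0$,
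\[
\prod_{p\text{ sifting}}E_p=\frac{1+\varrho}{\beta^{k}}\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.
\]
We extend the integral back to all $\xi,\xi'$ and write each denominator as a Laplace integral. The main term becomes $\beta^{-k}\int_{[0,\infty)^k}(\partial_1\cdots\partial_kF)^2=\beta^{-k}I(G)$.

The second assertion is the same computation in $k-1$ variables, applied to $F|_{t_i=0}$. Replacing $1/p$ by $1/(p-1)$ affects only the factors $1+O_k(p^{-2})$.
\end{proof}

Define
\[
S_1=\sum_ng(n)w(n),\qquad S_2^{(i)}=\sum_ng(n)w(n)f(n+h_i),\qquad S_3=\sum_ng(n)w(n)^2 .
\]

\begin{prop}\label{prop:s2}
If $B$ is large enough in terms of $k$ and $A$, then
\[
S_2^{(i)}=(J_i(G)+\varrho)\,\frac{\Gamma\sigma^k}{W\beta^k}\,\gamma\log R .
\]
\end{prop}

\begin{proof}
Suppose that $g(n)f(n+h_i)\ne0$. Then $\omega_\PP(n+h_i)=1$, and no sifting prime up to $R$ divides $n+h_i$. So only terms with $d_i=1$ occur in $\nu(n)$.

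Expand the square and the factors $\omega_\PP(n+h_j)$ with $j\ne i$. Each term imposes the conditions
\[
n\equiv v_0\bmod W,\qquad p_j[d_j,e_j]\mid n+h_j\quad(j\ne i),
\]
with $p_j\in\PP$. They are consistent exactly when the $p_j$ are distinct and the $[d_j,e_j]$ are pairwise coprime. In that case they confine $n+h_i$ to one class modulo the squarefree number
\[
q=W\prod_{j\ne i}p_j[d_j,e_j]\le W(2y)^kR^2\le X^\theta.
\]
This class is reduced, because $(v_0+h_i,W)=1$ and $0<|h_i-h_j|<D_0$. Each $q$ arises from at most $\tau(q)^{O(1)}$ terms.

Let
\[
E(q)=\max_{(a,q)=1}\Big|\sum_{n\equiv a\bmod q}f(n)g(n-h_i)-\frac{\gamma\sigma\Gamma}{\phi(q)}\Big|.
\]
Replacing $g(n-h_i)$ by $g(n)$ changes the sum by $O(Y\LL/(qy^2))$. Therefore Theorem~\ref{thm:bv} in Case I, and Theorem~\ref{thm:bv3} in Case II, give $\sum_{q\le X^\theta}E(q)\ll Y\LL^{O(1)}y^{-1/100}$. Trivially $E(q)\ll Y\LL/\phi(q)$. By the Cauchy--Schwarz inequality,
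\[
\sum_{q\le X^\theta}\tau(q)^{O(1)}E(q)\ll Y\LL^{O(1)}y^{-1/200},
\]
which is $O(\Gamma\LL^{-k-1})$ once $B$ is large. The main terms add up to
\[
\frac{\gamma\sigma\Gamma}{\phi(W)}\Big(\sum_{\substack{p_j\in\PP\ (j\neq i)\\ \text{distinct}}}\ \prod_{j\ne i}\frac1{p_j-1}\Big)\sideset{}{'}\sum_{\substack{\vec d,\vec e\\ d_i=e_i=1}}\frac{\lambda_{\vec d}\lambda_{\vec e}}{\prod_j\phi([d_j,e_j])}.
\]
The sum in parentheses is asymptotic to $\sigma^{k-1}$. Lemma~\ref{lem:euler} and the identity $\beta/\phi(W)=(\log R)/W$ finish the proof.
\end{proof}

\begin{prop}\label{prop:s1}
If $B$ is large enough in terms of $k$ and $A$, then
\[
S_1=(I(G)+\varrho)\frac{\Gamma\sigma^k}{W\beta^k},\qquad S_3\ll\frac{\Gamma\sigma^k}{\LL^k}.
\]
\end{prop}

\begin{proof}
Let $V$ be $w$ or $w^2$. After expansion, $V$ is a linear combination of indicator functions of congruence classes. The moduli satisfy $s\le W(2y)^{2k}R^4\le X^{2\theta}\le\sqrt X$, and the coefficients attached to a modulus $s$ have total size $\ll\tau(s)^{O(1)}$. We claim that
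\[
\sum_ng(n)V(n)=\mean V\,\Gamma+O\big(Y\LL^{O(1)}y^{-1/2}\big).
\]
In Case I, apply Lemma~\ref{lem:classes} with $M=3X$ and $L=\lfloor y\rfloor$, and note that $\sum g(n)=\Gamma+O(X/y^2)$. In Case II, $g$ has bounded total variation, so its sum over any class modulo $s$ is $\Gamma/s+O(1)$. The total error is then $X^{2\eta}\LL^{O(1)}$. This proves the claim, and for large $B$ its error term is $O(\Gamma\LL^{-k-1})$.

The three factors in the definition of $w$ have pairwise coprime periods, so their means multiply. A prime of $\PP$ divides at most one $n+h_j$. Writing $\sigma_1=\sum_{p\in\PP}1/p$, we get
\[
\Big\langle\prod_j\omega_\PP(n+h_j)\Big\rangle\sim\sigma^k,\qquad\Big\langle\prod_j\omega_\PP(n+h_j)^2\Big\rangle\le(\sigma_1+\sigma_1^2)^k\ll\sigma^k .
\]
Both assertions now follow from Lemma~\ref{lem:euler}.
\end{proof}

\section{Counting Clusters in Short Intervals}\label{sec:density}

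Both main theorems come from the following weighted count. We keep the notation of Section~\ref{sec:sums}.

\begin{theorem}\label{thm:density}
Suppose that $\gamma(\theta/2-\epsilon)M_k>m$, that $B$ is large enough in terms of $k$ and $A$, and that $\Gamma\gg Y\LL^{-A}$. Then, for large $X$ and uniformly in $g$,
\[
\sum_{n\in S_{r,m}(\HH)}g(n)\gg\frac{\Gamma}{(\LL\log\LL)^k}.
\]
\end{theorem}

\begin{proof}
Choose $G$ with $\gamma(\theta/2-\epsilon)\sum_iJ_i(G)>mI(G)$, and then choose $D_0$ large. Propositions~\ref{prop:s2} and~\ref{prop:s1} give
\[
\frac1\LL\sum_{i=1}^kS_2^{(i)}-mS_1\gg\frac{\Gamma\sigma^k}{\LL^k}.
\]
On the relevant range, $f/\LL$ is at most the indicator function of the $E_r$ numbers. Integers outside $S_{r,m}(\HH)$ therefore contribute a nonpositive amount to the left side. It follows that
\[
\frac{\Gamma\sigma^k}{\LL^k}\ll\sum_{n\in S_{r,m}(\HH)}g(n)w(n)\le S_3^{1/2}\Big(\sum_{n\in S_{r,m}(\HH)}g(n)\Big)^{1/2}.
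\]
Now use the bound for $S_3$ and the estimate $\sigma\asymp1/\log\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in Case I. Since $M_k>8m$, the first hypothesis of Theorem~\ref{thm:density} holds for small $\epsilon$. Fix $B$ as in that theorem and put $C=3B$, so that $h\ge y^3$.

Let $\EE$ be the set of $x\in[X,2X]$ for which the asserted lower bound fails, and suppose that $|\EE|>X\LL^{-A}$. Define
\[
g(u)=\frac1h\int_\EE\psi\Big(\frac{u-x}h\Big)\,dx .
\]
Then $0\le g\le1$, $g'\ll1/h$, and $g$ is supported in $[X/2,2X]$. Thus $g\in\GG$, and $\Gamma=|\EE|\int\psi\gg X\LL^{-A}$. By the definition of $\EE$,
\[
\sum_{n\in S_{2,m}(\HH)}g(n)\le\frac1h\int_\EE|S_{2,m}(\HH)\cap[x-h,x]|\,dx\le\frac{c\,|\EE|}{(\LL\log\LL)^k}.
\]
The implied constant in Theorem~\ref{thm:density} does not depend on $g$, and hence not on $c$. For small $c$ we have a contradiction.
\end{proof}

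\begin{proof}[Proof of Theorem~\ref{thm:all}]
We work in Case II with $\eta=(\delta-\frac12)/50$. Then $\eta^2M_k/2>m$, so Theorem~\ref{thm:density} applies for small $\epsilon$. For every large $X$, it gives $\gg X^{1/2+4\eta}(\LL\log\LL)^{-k}$ elements of $S_{3,m}(\HH)$ in $[X-X^{1/2+4\eta},X]$. Since $\frac12+4\eta<\delta$, the interval $[x-h,x]$ contains $\gg hx^{-1/2-4\eta}$ disjoint intervals of this form with $X\in[x/2,x]$. Summing over them proves the theorem.
\end{proof}

\section{Proofs of \texorpdfstring{Theorems~\ref{thm:bv} and~\ref{thm:bv3}}{Theorems 2.3 and 2.4}}\label{sec:bv}

We first use Dirichlet polynomials to handle small moduli and to prove Theorem~\ref{thm:bv3}. We then treat large denominators by the large sieve, and finally combine the two estimates. Throughout this section $z=y^{1/50}$.

\subsection{Estimates from Dirichlet polynomials}

For $g\in\GG$ write
\[
\widetilde g(t)=\int_0^\infty g(u)u^{it}\,\frac{du}u,\qquad\text{so that}\qquad g(u)=\frac1{2\pi}\int_{\R}\widetilde g(t)u^{-it}\,dt .
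\]
With $T_0=X/y^2$ we have $ug'(u)\ll T_0$ almost everywhere. Plancherel's theorem therefore gives
\begin{equation}\label{eqn:planch}
\int_\R\big(1+t^2/T_0^2\big)|\widetilde g(t)|^2\,dt\ll1 .
\end{equation}
In particular, $\widetilde g$ is integrable. The following lemma evaluates the contribution of the main term in Lemma~\ref{lem:short}.

\begin{lemma}\label{lem:mainterm}
Let $g\in\GG$ be supported in an interval of length $O(Y)$, and let $1\le\ell\le\sqrt X$. For an absolute constant $c_0>0$,
\[
\sum_b\vartheta(b)\int_y^{2y}\frac{g(u\ell b)}{\log u}\,du=\frac\sigma\ell\int g+O\Big(\frac Y\ell e^{-c_0\sqrt\LL}\Big).
\]
\end{lemma}

\begin{proof}
Put
\[
\Psi(v)=\int_y^{2y}\frac{g(uv)}{\log u}\,du=\frac1v\int_{yv}^{2yv}\frac{g(u)}{\log(u/v)}\,du .
\]
This function is supported in $[X/(4y),3X/y]$, and $\int\Psi=\sigma\int g$. The second expression shows that
\[
\Psi'(v)\ll\frac Y{v^2}+\frac yv\big(|g(yv)|+|g(2yv)|\big).
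\]
So $\Psi$ has total variation $O(yY/X)$. The sum in the lemma is $\sum_b\vartheta(b)\Psi(\ell b)$, with $b\asymp X/(y\ell)$. The result follows by partial summation from the Prime Number Theorem with its classical error term.
\end{proof}

\begin{lemma}\label{lem:small}
Let $g\in\GG$, $r\le z$, and $(a,r)=1$. Then
\[
\sum_nf_2(n)g(n)e(an/r)=\frac{\mu(r)}{\phi(r)}\,\sigma\int g+O\big(rX\LL^{2}y^{-1/9}\big).
\]
\end{lemma}

\begin{proof}
For a character $\chi$ modulo $r$, let
\[
D(t)=\sum_{X/(4y)\le b\le3X/y}\vartheta(b)\chi(b)b^{-it}.
\]
Then
\[
\sum_nf_2(n)g(n)\chi(n)=\frac1{2\pi}\int\widetilde g(t)P(t,\chi)D(t)\,dt .
\]
Insert Lemma~\ref{lem:short}. The primes $b$ exceed $r$, so by Lemma~\ref{lem:mainterm} the main term contributes $\delta_\chi\sigma\int g+O(Xe^{-c_0\sqrt\LL})$.

The mean value theorem gives $\int_{-T}^T|D|^2\ll(T+X/y)X\LL/y$. By \eqref{eqn:planch}, the Cauchy--Schwarz inequality, and a dyadic decomposition of $|t|\geq T_0$, the error term contributes
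\[
\ll y^{8/9}\Big(\int\frac{|D(t)|^2\log^2(X+|t|)}{1+t^2/T_0^2}\,dt\Big)^{1/2}\ll X\LL^2y^{-1/9}.
\]
Every $n$ with $f_2(n)g(n)\ne0$ is coprime to $r$. For such $n$,
\[
e(an/r)=\frac1{\phi(r)}\sum_{\chi\bmod r}\chi(an)\sum_{j\bmod r}\overline\chi(j)e(j/r).
\]
The inner sum equals $\mu(r)$ for the principal character, and always has size at most $r$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv3}]
Put $Q=X^\eta$, $T=X^{1/2-4\eta}$, and $Y=X/T$. Since $\psi$ is smooth,
\[
\widetilde g_\eta(t)\ll T^{-1}(1+|t|/T)^{-3}.
\]
Divide the range of $\ell$ in the definition of $f_3$ into $O(\LL)$ intervals $(N,N']$ with $N'\le2N$. For each of them set
\[
D_1(t,\chi)=\sum_{N<\ell\le N'}\vartheta(\ell)\chi(\ell)\ell^{-it},\qquad D_2(t,\chi)=\sum_{X/(8yN)\le b\le X/(yN)}\vartheta(b)\chi(b)b^{-it}.
\]
Orthogonality of characters gives
\[
\sum_{n\equiv a\bmod q}f_3(n)g_\eta(n)=\frac1{2\pi\LL\phi(q)}\sum_{\chi\bmod q}\overline\chi(a)\sum_N\int\widetilde g_\eta(t)\,(PD_1D_2)(t,\chi)\,dt .
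\]
The primes $\ell$ and $b$ exceed $Q$, so $D_1$ and $D_2$ depend only on the primitive character inducing $\chi$.

Insert Lemma~\ref{lem:short}. The Prime Number Theorem gives $\sum\vartheta(\ell)/\ell=\eta\LL+O(y^{-1})$ over the full range of $\ell$. Together with Lemma~\ref{lem:mainterm}, this shows that the main term contributes
\[
\frac1{\phi(q)}\Big(\eta\sigma\int g_\eta+O(Y/y)\Big).
\]
Both polynomials have length at least $X^{1/2-2\eta}=Q^2T$. For $T'\ge T$, the Cauchy--Schwarz inequality and \eqref{eqn:hybrid} therefore give
\[
\sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi\bmod r}\int_{-T'}^{T'}|D_1D_2(t,\chi)|\,dt\ll\frac{T'}T\cdot\frac{X\LL}y .
\]
When we sum over $q$, each primitive character occurs with total weight at most $\sum_{q\le Q}1/\phi(q)\ll\LL$. Summing dyadically over $T'$, we find that the error term of Lemma~\ref{lem:short} contributes $\ll y^{8/9}\LL^{O(1)}X/(yT)=Y\LL^{O(1)}y^{-1/9}$ in all.
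\end{proof}

\subsection{Estimates from the large sieve}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Put $V_0=V-\mean V$. Expanding each congruence in additive characters gives
\[
V_0(n)=\sum_{2\le r\le\sqrt M}\ \sideset{}{^*}\sum_{b\bmod r}v(b/r)e(bn/r),\qquad|v(b/r)|\le\sum_{j:\,r\mid s_j}\frac{|\gamma_j|}{s_j}\ll\frac{K\LL^{O(1)}\tau(r)^C}r .
\]
By \eqref{eqn:ls}, $\sum_{n\le2M}|V_0(n)|^2\ll K^2M\LL^{O(1)}$.

Let $V_1(n)=L^{-1}\sum_{l=1}^LV_0(n+l)$. Passing from $V_0$ to $V_1$ multiplies $v(b/r)$ by a number of size at most $\min(1,(L\|b/r\|)^{-1})$. For every $r\geq2$,
\[
\sum_{b=1}^{r-1}\min\big(1,(L\|b/r\|)^{-2}\big)\ll\frac rL .
\]
Hence \eqref{eqn:ls} gives $\sum_{n\le M}|V_1(n)|^2\ll K^2M\LL^{O(1)}/L$. Finally, $|\Phi(n)-\Phi(n-l)|\le1/L$ for $1\le l\le L$, so
\[
\sum_n\Phi(n)V_0(n)=\sum_n\Phi(n)V_1(n)+O\Big(\frac1L\sum_{n\le2M}|V_0(n)|\Big).
\]
Apply the Cauchy--Schwarz inequality to both terms on the right.
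\end{proof}

Now let $Q=X^{1/4-\epsilon}$. For each $q\le Q$, fix a reduced residue $a_q$ and a real number $\kappa_q$ with $|\kappa_q|\le1$. In terms of the Ramanujan sums $c_r(n)=\sum^*_{b\bmod r}e(bn/r)$, we have
\begin{equation}\label{eqn:U}
U(n):=\sum_{q\le Q}\kappa_q1_{n\equiv a_q\bmod q}=\sum_{r\le Q}u_r(n),\qquad u_r(n)=\sum_{\substack{q\le Q\\ r\mid q}}\frac{\kappa_q}q\,c_r(n-a_q).
\end{equation}
Each $u_r$ is a combination of the characters $e(bn/r)$ with $(b,r)=1$, with coefficients of size at most $\LL/r$. Write
\[
U=U_0+U_1,\qquad U_0=\sum_{r\le z}u_r,\qquad U_1=\sum_{z<r\le Q}u_r .
\]
These functions are real and periodic. The next lemma says that the dilates of $U_1$ by the primes of $\PP$ are nearly orthogonal, whatever the residues $a_q$ may be.

\begin{lemma}\label{lem:orth}
For $p,p'\in\PP$, let $V_{p,p'}(n)=U_1(pn)U_1(p'n)$. Then
\[
\sum_{p,p'\in\PP}|\mean{V_{p,p'}}|\ll\frac{y^2\LL^4}z .
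\]
\end{lemma}

\begin{proof}
Write $U_1(pn)=U_p^\sharp(n)+U_p^\flat(n)$, where the first function collects the terms with $p\nmid r$ and the second those with $p\mid r$. Parseval's identity gives $\mean{(U_p^\sharp)^2}\ll\LL^3$.

Suppose that $p\mid r$ and $r\mid q$. Then $pn-a_q$ is coprime to $p$. Hence $c_r(pn-a_q)$ vanishes if $p^2\mid r$, and otherwise equals $-c_{r/p}(pn-a_q)$. Since $p>z$, it follows that
\[
U_p^\flat(n)=-\sum_{p\nmid r}\ \sum_{\substack{q\le Q\\ pr\mid q}}\frac{\kappa_q}q\,c_r(pn-a_q).
\]
The Fourier coefficients of this function at fractions of denominator $r$ have size at most $\LL/(pr)$. So $\mean{(U_p^\flat)^2}\ll\LL^3/y^2$, and
\[
\mean{V_{p,p'}}=\mean{U_p^\sharp U_{p'}^\sharp}+O(\LL^3/y).
\]

If $p\nmid r$ and $p'\nmid r'$, the mean of $c_r(pn-a)c_{r'}(p'n-a')$ vanishes unless $r=r'$. In that case it equals $c_r(ap'-a'p)$. Therefore
\[
|\mean{U_p^\sharp U_{p'}^\sharp}|\le\sum_{z<r\le Q}\ \sum_{\substack{q,q'\le Q\\ r\mid q,\ r\mid q'}}\frac{|c_r(a_qp'-a_{q'}p)|}{qq'} .
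\]
We use the bound $|c_r(n)|\le\sum_{d\mid(r,n)}d$. For $d\mid r$ and fixed $p$, the congruence $a_qp'\equiv a_{q'}p\bmod d$ has at most $y/d+1$ solutions $p'\in\PP$, because $(a_q,d)=1$. Thus
\[
\sum_{p,p'\in\PP}|c_r(a_qp'-a_{q'}p)|\le\sum_{d\mid r}dy\Big(\frac yd+1\Big)\le\tau(r)(y^2+ry).
\]
This count includes the pairs with $p=p'$. The sum in the lemma is therefore
\[
\ll\LL^2\sum_{z<r\le Q}\frac{\tau(r)(y^2+ry)}{r^2}+y\LL^3\ll\frac{y^2\LL^4}z.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:classes}, this orthogonality persists on almost all very short intervals. It therefore survives multiplication by any function in $\GG$.

\begin{lemma}\label{lem:large}
For $g\in\GG$,
\[
\sum_nf_2(n)g(n)U_1(n)\ll X\LL^{O(1)}z^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $M=3X/y$. The sum equals $\sum_{b\le M}\vartheta(b)\sum_{p\in\PP}g(pb)U_1(pb)$. By the Cauchy--Schwarz inequality, its square is
\begin{equation}\label{eqn:cs}
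\ll M\LL\sum_{p,p'\in\PP}\ \sum_{n}g(pn)g(p'n)V_{p,p'}(n),
\end{equation}
where $n$ now runs over all integers. We apply Lemma~\ref{lem:classes} to the inner sum, with $\Phi(u)=g(pu)g(p'u)$. This function is supported in $[1,M]$ and has Lipschitz constant at most $4/y$, so we may take $L=\lfloor\sqrt y/2\rfloor$.

It remains to check the hypothesis on $V_{p,p'}$. The condition $pn\equiv a_q\bmod q$ is either insoluble or defines one class modulo $q$. For $r\le z$, the function $u_r(pn)$ has period $r$ and is bounded by $\LL$. Hence $U_1(pn)=U(pn)-U_0(pn)$ is a combination of classes to moduli at most $Q$, with total weight at most $2z\LL$ for each modulus. There are at most $\tau(s)^2$ pairs of moduli with least common multiple $s$. So $V_{p,p'}$ satisfies the hypothesis with $K=4z^2\LL^2$ and $C=2$, and its moduli are at most $Q^2\le\sqrt M$. This is where the exponent $\frac14$ is needed.

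Lemmas~\ref{lem:classes} and~\ref{lem:orth} now bound \eqref{eqn:cs} by
\[
\ll M^2y^2\LL^{O(1)}\big(z^{-1}+z^2y^{-1/4}\big)\ll X^2\LL^{O(1)}z^{-1}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
For each $q\le Q$, let $a_q$ attain the maximum in the theorem, and let $\kappa_q$ be the sign of the corresponding difference. With $U$ as in \eqref{eqn:U}, the quantity to be estimated is
\[
\sum_nf_2(n)g(n)U(n)-\sigma\Big(\int g\Big)\sum_{q\le Q}\frac{\kappa_q}{\phi(q)}.
\]
By Lemma~\ref{lem:large}, $U_1$ contributes $O(X\LL^{O(1)}y^{-1/100})$.

To treat $U_0$, apply Lemma~\ref{lem:small} to each of its additive characters. Since $c_r(-a_q)=\mu(r)$ for $r\mid q$, we obtain
\[
\sum_nf_2(n)g(n)U_0(n)=\sigma\Big(\int g\Big)\sum_{q\le Q}\frac{\kappa_q}q\sum_{\substack{r\mid q\\ r\le z}}\frac{\mu(r)^2}{\phi(r)}+O\big(z^2X\LL^3y^{-1/9}\big).
\]
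Here $z^2y^{-1/9}\le y^{-1/100}$. Dropping the condition $r\le z$ costs
\[
\ll X\sum_{r>z}\frac{\LL}{r\phi(r)}\ll\frac{X\LL}z .
\]
Finally, $\sum_{r\mid q}\mu(r)^2/\phi(r)=q/\phi(q)$, so the main terms cancel.
\end{proof}

\end{document}
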